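# The scales at which Bowen's entropy limits fail to exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Just and Xin constructed systems in which the exponential growth rates of the separation and spanning numbers at a fixed scale do not exist. We show that every system of positive entropy behaves in this way for a suitable compatible metric, with lower rate 0 and upper rate arbitrarily close to the entropy. For every system, we determine exactly which pairs of countable sets occur as the sets of scales where the two limits fail. In particular, every system has a compatible metric for which both limits exist at all scales. This answers a question of B. Weiss.

## 1. Introduction

A *system* is a continuous map $T$ of a nonempty compact metrizable space $X$. Its topological entropy is $h\in[0,\infty]$. For a compatible metric $D$, put $D_n(x,y)=\max_{0\le t<n}D(T^tx,T^ty)$. We use three counting functions:

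- $\operatorname{sep}_D(\varepsilon,n)$ is the largest size of a set whose pairwise $D_n$-distances are at least $\varepsilon$.
- $\operatorname{span}_D(\varepsilon,n)$ is the least number of open $D_n$-balls of radius $\varepsilon$ covering $X$.
- $\operatorname{cov}_D(\varepsilon,n)$ is the least size of a cover by sets within which all $D_n$-distances are less than $\varepsilon$.

The sequence $\frac1n\log\operatorname{cov}_D(\varepsilon,n)$ converges by subadditivity. Let $B_{\rm sep}(D)$ be the set of $\varepsilon>0$ for which $\frac1n\log\operatorname{sep}_D(\varepsilon,n)$ does not converge. Define $B_{\rm span}(D)$ in the same way.

### Previous results

Just and Xin [JX1, JX2] gave the first examples in which these sets are nonempty. Their main theorem [JX1, Theorem 2] constructs one system of entropy at most $\log2$. At one scale, both of its lower rates are at most $0.88\log 2$ and both upper rates are at least $0.9\log 2$.

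They also construct a transitive example in which only the separation limit fails, an example in which only the spanning limit fails, and non-transitive examples of infinite entropy with failure at all scales $3^{-k}$. A simpler construction for spanning numbers was presented in [J].

Among the questions in [JX1] are the following. I know of no earlier answers to them.

- **Question 3 (Weiss).** Are there minimal examples?
- **Question 4 (Weiss).** Does every system have a compatible metric for which the limits exist at every scale?
- **Question 6.** Can the examples with arbitrarily small bad scales have finite entropy, or be transitive?

Question 4 is easy for zero-dimensional $X$, where an ultrametric works.

### New results

**Theorem A.** Let $(X,T)$ be any system with $h>0$, and let $0<b<h$. There is a compatible metric $D$ such that
$$\limsup_{n\to\infty}\frac{\log\operatorname{span}_D(1,n)}n=\limsup_{n\to\infty}\frac{\log\operatorname{sep}_D(1,n)}n=b,$$
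while
$$\operatorname{span}_D(1,n)\le\operatorname{sep}_D(1,n)\le n^4\quad\text{for infinitely many }n.$$
Moreover, $B_{\rm sep}(D)=B_{\rm span}(D)=\{1\}$.

Say that *the entropy is attained* if some finite open cover has entropy $h$. When it is not attained, the upper rates at each scale are less than $h$. So the range of $b$ in Theorem A cannot be extended in general.

**Theorem B.** Let $(X,T)$ be any system. Let $S_{\rm sep},S_{\rm span}\subset(0,1]$ be countable, possibly finite or empty, and let $S$ be their union. There is a compatible metric $D$ with
$$B_{\rm sep}(D)=S_{\rm sep},\qquad B_{\rm span}(D)=S_{\rm span}$$
if and only if at least one of the following holds:

1. $S=\emptyset$;
2. $h>0$ and $\inf S>0$;
3. the entropy is not attained.

The metric can be chosen so that, at every $\varepsilon\notin S$, all three counting functions have the same exponential growth rate.

The restriction to $(0,1]$ is only a normalization, since bad scales cannot exceed the diameter.

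**Corollary C.**

(a) Every system has a compatible metric for which the spanning, separation and covering rates exist and agree at every scale.

(b) The limits exist for all compatible metrics and all scales if and only if $h=0$.

(c) There is a minimal homeomorphism of finite entropy for which every pair of countable subsets of $(0,1]$ occurs as $(B_{\rm sep}(D),B_{\rm span}(D))$.

Part (a) answers Question 4. Part (c) answers Questions 3 and 6, including the versions in which only one limit fails. Our last result concerns the countability hypothesis.

**Theorem D.**

(a) If the system has specification, then $B_{\rm sep}(D)$ is countable for every compatible $D$.

(b) There is a subshift, with a metric $D$ induced by a metric on its alphabet, such that $B_{\rm sep}(D)$ contains an interval.

Part (b) answers [JX1, Question 2] for separation numbers.

### Method

We work with neighbourhoods of the diagonal and assemble a metric from them at the end, in the manner of Urysohn's lemma. Lower bounds come from an information functional related to the $L^\infty$ rate distortion function of Lindenstrauss and Tsukamoto [LT], together with Misiurewicz's empirical measure argument [M]. In Lemma 7, the idea of randomly colouring pairs of words by time blocks is taken from [JX1].

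We use the standard properties of entropy, the Shannon–McMillan theorem, and the variational principle $h=\sup\{h_\mu:\mu\text{ ergodic}\}$; see [D1, W].

## 2. Entourages

Fix a compatible metric $d$. Write $\hat T=T\times T$, and let $\Delta$ be the diagonal of $X^2$. An *entourage* is an open symmetric subset of $X^2$ containing $\Delta$. A *closed relation* is a closed symmetric subset containing $\Delta$. We write $A\Subset E$ for $\overline A\subset E$, and put
$$E^{[n]}=\bigcap_{0\le t<n}\hat T^{-t}E .$$

An *$(E,n)$-ball* is a set $\{x:(x,y)\in E^{[n]}\}$ with $y\in X$. A set is *$(E,n)$-separated* if no pair of its distinct points lies in $E^{[n]}$. An *$(E,n)$-cover* is a finite open cover of $X$ by sets $U$ with $U\times U\subset E^{[n]}$.

For an entourage $E$, these notions define $\operatorname{span}(E,n)$, $\operatorname{sep}(E,n)$, and the least size $N(E,n)$ of an $(E,n)$-cover. All three are nondecreasing in $n$ and nonincreasing in $E$, and
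$$\operatorname{span}(E,n)\le\operatorname{sep}(E,n)\le N(E,n).$$
For $E=\{D<\varepsilon\}$ the first two are the numbers of Section 1, and $\operatorname{cov}_D(\varepsilon,n)$ lies between the last two.

Since $N(E,n)$ is submultiplicative in $n$, we can define
$$u(E)=\lim_n\tfrac1n\log N(E,n)=\inf_n\tfrac1n\log N(E,n).$$
Directly from the definitions,
$$u(E^{[m]})=u(E),\qquad u(E\cap E')\le u(E)+u(E'),\qquad \operatorname{sep}(E\cap E',n)\le N(E,n)\operatorname{sep}(E',n). \tag{1}$$
By the Lebesgue number lemma, $h=\sup_Eu(E)$, and the entropy is attained exactly when this supremum is attained.

Call $E$ *regular* if $\frac1n\log\operatorname{span}(E,n)\to u(E)$. In that case all the counting functions have rate $u(E)$.

For $Z\subset X$, write $Z^*=(Z\times X)\cup(X\times Z)$.

**Lemma 1.** Let $E$ be an entourage.

(a) Given a compact $K\subset E$, an integer $n_0$ and $\eta>0$, there is an entourage $A$ with $K\subset A\Subset E$ and $u(A)<u(E)+\eta$ that has the same spanning and separation numbers as $E$ for all $n\le n_0$.

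(b) Let $Z$ be a finite set of nonperiodic points. If $E'\subset E$ is an entourage with $E\setminus E'\subset Z^*$, then
$$\operatorname{sep}(E',n)\le(1+n|Z|)\operatorname{sep}(E,n),\qquad u(E')=u(E).$$

(c) If $u(E)=h$, then every entourage $A$ with $A\circ A\subset E$ is regular.

*Proof.* (a) Exhaust $E$ by entourages $A_1\Subset A_2\Subset\cdots$. It suffices to show that, for each fixed $n$, the three numbers of $A_i$ eventually equal those of $E$.

The $(A_i,n)$-balls about an $(E,n)$-spanning set eventually cover $X$, by compactness. Next let $k=\operatorname{sep}(E,n)$. The open sets of $(k+1)$-tuples having two coordinates related by $A_i^{[n]}$ increase to $X^{k+1}$, so they eventually equal it. Finally, shrink a minimal $(E,n)$-cover to an open cover whose closures lie in the original members. This is an $(A_i,n)$-cover for large $i$.

(b) Classify points by the time and place of their first visit to $Z$ before time $n$, with one more class for points making no visit. Within a class, the relations $E^{[n]}$ and $E'^{[n]}$ coincide, because the orbits agree from the first visit on. This gives the inequality.

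An orbit visits $Z$ at most $|Z|$ times. Hence $X$ is covered by the open sets
$$\{x:T^tx\notin Z\text{ for }t\in[0,n)\setminus J\},\qquad J\subset[0,n),\ |J|\le|Z|.$$
Intersect these with the members of a minimal $(E,n)$-cover and, for each $t\in J$, with the $T^t$-preimages of the members of a minimal $(E',1)$-cover. We obtain
$$N(E',n)\le N(E,n)\,(1+nN(E',1))^{|Z|},$$
so $u(E')=u(E)$.

(c) A finite cover by $(A,n)$-balls is an $(E,n)$-cover. Thus $\operatorname{span}(A,n)\ge N(E,n)\ge e^{hn}$, while $u(A)\le h$. ∎

## 3. An information lower bound

From here through Proposition 10, fix an ergodic measure $\mu$ with $h_\mu>0$. It has no atoms and gives measure zero to the periodic points. Let $\mathcal M$ be the compact convex set of $\hat T$-invariant probability measures on $X^2$ with first marginal $\mu$.

Let $P,Q$ be finite Borel partitions of $X$, applied to the first and second coordinate respectively. Write $P^m=\bigvee_{t<m}T^{-t}P$. For $\lambda\in\mathcal M$ with second marginal $\nu$, put
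$$i_\lambda(P,Q)=h_\mu(P)+h_\nu(Q)-h_\lambda(P\times Q),\qquad I(\lambda)=\sup_{P,Q}i_\lambda(P,Q).$$

The number $i_\lambda(P,Q)$ is the limit of $1/m$ times the mutual information of $P^m$ and $Q^m$. So it is nonnegative and increases under refinement. It is also affine in $\lambda$. As a directed supremum of affine functions, $I$ is affine.

The sequence $H_\lambda(P^m|Q^m)$ is subadditive, so
$$I(\lambda)=\sup_{P,Q,m}\Big(h_\mu(P)-\tfrac1mH_\lambda(P^m|Q^m)\Big).\tag{2}$$
Entropy is continuous in the partition. We may therefore restrict (2) to partitions $P,Q$ whose cells have boundaries of measure zero for $\mu,\nu$ respectively. Each such term, as a function on $\mathcal M$, is continuous at $\lambda$. Hence $I$ is lower semicontinuous.

For a Borel set $F\subset X^2$, define
$$\rho(F)=\inf\{I(\lambda):\lambda\in\mathcal M,\ \lambda(F)=1\},\qquad\inf\emptyset=\infty.$$
Then $\rho$ is nonnegative and nonincreasing in $F$, and $\rho(\Delta)=h_\mu$.

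Call $F$ *almost closed* if it is an increasing union of closed sets $F_j$ with $\sup_{\lambda\in\mathcal M}\lambda(F\setminus F_j)\to0$. The empty set is almost closed.

**Lemma 2.** Let $C$ be a closed relation and $b\ge0$.

(a) If $\rho(C)>b$, there are $\theta\in(0,1)$ and $b'>b$ such that $I(\lambda)\ge b'$ whenever $\lambda\in\mathcal M$ and $\lambda(C)\ge1-\theta$.

(b) Let $V\supset C$ be an entourage and let $F$ be almost closed. If $\rho(C\cup F)>b$, there is an entourage $E$ with $C\subset E\Subset V$ and $\rho(\overline E\cup F)>b$.

(c) If $K$ is closed, $\hat TK\subset K$, and $F$ is Borel, then $\rho(F\cup K)=\min(\rho(F),\rho(K))$.

(d) Suppose that $\rho(C)>b$ and $\mu(X_0)=1$. For every sufficiently large $n$, some finite subset of $X_0$ cannot be covered by $e^{bn}$ or fewer $(C,n)$-balls.

*Proof.* (a) Otherwise there are $\lambda_k$ with $\lambda_k(C)\to1$ and $\limsup I(\lambda_k)\le b$. A limit point $\lambda$ has $\lambda(C)=1$ and $I(\lambda)\le b$, a contradiction.

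(b) Choose decreasing entourages $E_k\Subset V$ containing $C$, with $\bigcap\overline{E_k}=C$. If none works, there are $\lambda_k$ carried by $\overline{E_k}\cup F$ with $I(\lambda_k)\le b+1/k$. Let $\lambda$ be a limit point, so $I(\lambda)\le b$. For all $i,j$,
$$\lambda(\overline{E_i}\cup F_j)\ge1-\sup_{\lambda'\in\mathcal M}\lambda'(F\setminus F_j).$$
Letting $i\to\infty$ and then $j\to\infty$ gives $\lambda(C\cup F)=1$, a contradiction.

(c) Let $\lambda(F\cup K)=1$. The set $K$ is invariant modulo $\lambda$. So the normalized restrictions of $\lambda$ to $K$ and its complement, when defined, are invariant. Their first marginals are invariant and absolutely continuous with respect to $\mu$, hence equal to $\mu$. Since $I$ is affine, $I(\lambda)\ge\min(\rho(K),\rho(F))$. The reverse inequality is monotonicity.

(d) Suppose this fails for infinitely many $n$, and consider only those $n$. The balls are closed conditions on their centres. By compactness of $X^{\lfloor e^{bn}\rfloor}$, the whole of $X_0$ is covered by at most $e^{bn}$ balls. Assign a centre $g_n(x)$ measurably to each $x\in X_0$. Let $\sigma_n$ be the law of $(x,g_n(x))$ under $\mu$, and put
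$$\lambda_n=\frac1n\sum_{t<n}\hat T^t_*\sigma_n.$$
Pass to a subsequence converging to $\lambda$. Then $\lambda\in\mathcal M$ and $\lambda(C)=1$.

Fix $m$ and partitions $P,Q$ with null boundaries as above. We have
$$nh_\mu(P)\le H_\mu(P^n)\le bn+H_{\sigma_n}(P^n|Q^n).$$
Cut $[0,n)$ into blocks of length $m$ and two shorter end pieces, and average over the $m$ possible offsets. Conditional entropy is subadditive, and it is concave in the measure. Therefore
$$H_{\sigma_n}(P^n|Q^n)\le\frac1m\sum_{t<n}H_{\hat T^t_*\sigma_n}(P^m|Q^m)+2m\log|P|\le\frac nmH_{\lambda_n}(P^m|Q^m)+2m\log|P|.$$
Divide by $n$ and pass to the limit. By (2), $I(\lambda)\le b$, a contradiction. ∎

By (d), every entourage $E$ satisfies
$$\rho(\overline E)\le\liminf_n\tfrac1n\log\operatorname{span}(E,n)\le\limsup_n\tfrac1n\log\operatorname{sep}(E,n)\le u(E).\tag{3}$$
Also, when $C=\overline E$ in (d), any maximal $(E,n)$-separated subset of the finite set has more than $e^{bn}$ points.

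## 4. Entourages with a prescribed rate

Call $B\subset X$ *$n$-sparse* if $B\cap T^{-i}B=\emptyset$ for $0<i<n$. Then $B,\dots,T^{-(n-1)}B$ are disjoint. We need the following form of Rokhlin's lemma, which does not require invertibility.

**Lemma 3.** Let $\Omega_1,\dots,\Omega_M$ be disjoint Borel sets of total measure greater than $1-\eta$, and let $U_j\supset\Omega_j$ be open. For each $n$ there are compact sets $K_j\subset\Omega_j$ and disjoint open sets $G_j$ such that $K_j\subset G_j\subset U_j$, the set $\bigcup G_j$ is $n$-sparse, and $n\mu(\bigcup K_j)>1-\eta$.

*Proof.* Put $\Omega=\bigcup\Omega_j$. Choose a Borel set $A$ with $0<n\mu(A)<\mu(\Omega)-1+\eta$. Let $\tau\ge0$ be the first hitting time of $A$, which is finite almost everywhere. The set $B=\{\tau\in\{n,2n,\dots\}\}$ is $n$-sparse. Since $\mu\{\tau=k\}$ is nonincreasing in $k$,
$$n\mu(B)\ge\mu\{\tau\ge n\}\ge1-n\mu(A).$$
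Hence, for some $i<n$, the $n$-sparse set $B'=\Omega\cap T^{-i}B$ satisfies $n\mu(B')>1-\eta$. Approximate each $B'\cap\Omega_j$ from within by a compact set $K_j$. By compactness, sufficiently small neighbourhoods $G_j$ have the required properties. ∎

**Lemma 4.** Let $V$ be an entourage. Suppose that $u(V)<a<h_\mu$, $a'>a$ and $\delta>0$. There is a continuous pseudometric $p\le1$ on $X$ with
$$u(V\cap\{p<\delta\})<a',\qquad\rho(\{p<1\})>a.$$

*Proof.* Fix $c$ with $a<c<\min(a',h_\mu)$. Choose $\kappa\ge1$ such that $N(V,\ell)\le\kappa e^{c\ell}$ for all $\ell$. Choose $L$ and a $(V,L)$-cover $\mathcal U$ with at most $e^{cL}$ members. Let $P$ be a finite Borel partition refining $\mathcal U$, with $h_P:=h_\mu(P)>c$. We take $\eta>0$ small, and then take $n$ to be a large multiple of $L$.

The cover $\bigvee_{i<n/L}T^{-iL}\mathcal U$ is a $(V,n)$-cover with at most $e^{cn}$ members, and $P^n$ refines it. By the Shannon–McMillan theorem, some family of at most $e^{(h_P+\eta)n}$ cells of $P^n$ has total measure greater than $1-\eta$. Assign each of these cells to a member of the cover that contains it.

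Divide the cells assigned to each member into as few groups as possible of size at most $r=\lceil e^{(h_P-c)n}\rceil$. The total number of groups is
$$M\le e^{cn}+e^{(c+\eta)n}\le2e^{(c+\eta)n}.$$
Let $\Omega_j$ be the union of the $j$th group, and let $U_j$ be its assigned member. Apply Lemma 3. Choose continuous $f_j:X\to[0,1]$, equal to 1 on $K_j$ and with support in $G_j$. Set
$$p(x,y)=\max_j|f_j(x)-f_j(y)|.$$

*Upper bound.* Cover $[0,1]$ by $s$ open intervals of length less than $\delta$. The closed set $\Sigma=\bigcup\operatorname{supp}f_j$ is $n$-sparse. For a set $J\subset[0,kn)$ with gaps at least $n$, consider the open sets of points $x$ specified by the following conditions.

- For $t\in[0,kn)\setminus J$, we have $T^tx\notin\Sigma$.
- For $t\in J$, the point $T^tx$ lies in a specified $G_j$, and $f_j(T^tx)$ lies in a specified interval.
- For each maximal interval $[t,t+\ell)$ of $[0,kn)\setminus(J+[0,n))$, the point $T^tx$ lies in a specified member of a fixed minimal $(V,\ell)$-cover.

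Together these sets form a $(V\cap\{p<\delta\},kn)$-cover. There are at most $(n+1)^k$ sets $J$, and $|J|\le k$. The third condition involves at most $k+1$ intervals, of total length at most $(k+1-|J|)n$. So the cover has at most
$$\big(2s\kappa(n+1)e^{(c+\eta)n}\big)^{k+1}$$
members. Hence
$$u(V\cap\{p<\delta\})\le c+\eta+\tfrac1n\log(2s\kappa(n+1))<a'.$$

*Lower bound.* Let $\lambda\in\mathcal M$ be carried by $\{p<1\}$. Let $Q$ consist of the sets $G_j$ and the complement of their union. For $\lambda$-almost every $(x,y)$, the condition $T^tx\in K_j$ implies $T^ty\in G_j$.

Let $J(x)$ be the set of $t\in[0,(k-1)n]$ with $T^tx\in\bigcup K_j$. It takes at most $(n+1)^k$ values, and its expected size is at least $(k-1)(1-\eta)$. Given $J(x)$ and the $Q^{kn}$-cell of $y$, there are at most $r^k|P|^{kn-n|J(x)|}$ possible $P^{kn}$-cells for $x$. Therefore
$$\lim_k\frac{H_\lambda(P^{kn}|Q^{kn})}{kn}\le\frac{\log(n+1)+\log r}n+\eta\log|P|.$$
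It follows that
$$\rho(\{p<1\})\ge c-\eta\log|P|-\tfrac1n\log(2n+2)>a.\qquad∎$$

The next lemma obtains such estimates between two given relations.

**Lemma 5 (interpolation).** Let $C$ be a closed relation contained in an entourage $V$, and let $F$ be almost closed. Suppose that $u(V)<a<\rho(C\cup F)$ and $a'>a$. There is an entourage $E$ with
$$C\subset E\Subset V,\qquad u(E)<a',\qquad\rho(\overline E\cup F)>a.$$

*Proof.* By Lemma 1(a), choose an entourage $V'\Subset V$ with $u(V')<a$. Since $a<\rho(\Delta)=h_\mu$, Lemma 4 applies to $V'$ with $\delta=1/2$. Put
$$W=V'\cap\{p<1/2\},\qquad K=\bigcap_m(\overline W)^{[m]}.$$
Then $u(W)<a'$. The set $K$ is a closed relation with $\hat TK\subset K\subset V\cap\{p<1\}$. By Lemma 2(c), $\rho(C\cup K\cup F)>a$.

Lemma 2(b) now gives an entourage $E$ with $C\cup K\subset E\Subset V$ and $\rho(\overline E\cup F)>a$. By compactness, $E\supset W^{[m]}$ for some $m$. Thus $u(E)\le u(W)<a'$, by (1). ∎

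Call an entourage $E$ *$b$-tight* if $u(E)\le b$ and $\rho(K)>b$ for every compact $K\subset E$.

**Lemma 6.** Let $C$ be a closed relation contained in an entourage $V$, and let $u(V)<a<\rho(C)$. There is an $a$-tight entourage $W$ with $C\subset W\Subset V$ and $\rho(\overline W)\ge a$. By (3), it is regular with rate $a$.

*Proof.* Put $C_0=C$ and $V_0=V$. Suppose that $C_{k-1}\subset V_{k-1}$ and $u(V_{k-1})<a<\rho(C_{k-1})$. Lemma 5, with $F=\emptyset$, gives an entourage $A_k$ with
$$C_{k-1}\subset A_k\Subset V_{k-1},\qquad u(A_k)<a+1/k,\qquad\rho(\overline{A_k})>a.$$
Put $C_k=\overline{A_k}$. Apply Lemma 5 again, with lower parameter slightly below $a$ and upper parameter $a$. This gives an entourage $V_k$ with
$$C_k\subset V_k\Subset V_{k-1},\qquad u(V_k)<a,\qquad\rho(\overline{V_k})>a-1/k.$$

Take $W=\bigcup A_k$. Every compact subset of $W$ lies in some $A_k$, so $W$ is $a$-tight. Also $W\subset V_k$ for all $k$, so $W\Subset V$ and $\rho(\overline W)\ge a$. ∎

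## 5. Oscillation

We first show that separation numbers at a given time can be made polynomial by adding a set of pairs that is small for every measure in $\mathcal M$.

**Lemma 7.** For every entourage $A$ there is a constant $c_A$ with the following property. For all integers $n\ge1$ and $q\ge3$, there is an entourage $R$ such that
$$\operatorname{sep}(R,n)\le c_Aq^4n^2,\qquad\lambda(R\setminus A)\le6/q\quad\text{for all }\lambda\in\mathcal M.$$

*Proof.* Fix an $(A,1)$-cover $U_1,\dots,U_m$. Put $\ell=qn$ and $L=q\ell$. For a word $w\in\{1,\dots,m\}^L$, put $U_w=\bigcap_{t<L}T^{-t}U_{w_t}$.

Apply Lemma 3 to a partition subordinate to these sets. It gives compact sets $K_w$ and disjoint open sets $G_w$ with $K_w\subset G_w\subset U_w$. The set $G=\bigcup G_w$ is $\ell$-sparse, and $K=\bigcup K_w$ satisfies $\ell\mu(K)>1-1/q$.

Colour the unordered pairs of distinct words independently and uniformly with colours $0,\dots,q-1$. Put $k=\lceil2q(L\log m+1)\rceil+1$. The probability that the pairs in some set of $k$ words omit a colour is at most
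$$q\,m^{Lk}e^{-k(k-1)/(2q)}\le qe^{-k}<1.$$
Fix a colouring $\chi$ in which every set of $k$ words sees all the colours.

Let $R=A\cup R_1\cup R_2\cup R_3$, where
$$R_1=\bigcup_{w\ne w'}\ \bigcup_{\substack{i\ge0\\ \chi(w,w')-\lfloor i/n\rfloor\in\{0,1\}}}\hat T^{-i}(G_w\times G_{w'}),$$
$$R_2=\bigcup_w\bigcup_{0\le i<\ell}\hat T^{-i}(G_w\times G_w),$$
$$R_3=Y\times Y,\qquad Y=X\setminus\bigcup_{n\le i<\ell-n}T^{-i}K.$$
These sets are open and symmetric.

*The measure bound.* Let $\lambda\in\mathcal M$. By invariance and disjointness,
$$\lambda(R_1)\le2n\,\lambda(G\times G)\le2n\,\mu(G)\le2/q.$$
Also
$$\lambda(R_3)\le\mu(Y)\le1-(1-2/q)(1-1/q)\le3/q.$$

For $R_2$, consider $\Gamma=(\hat T^{-1}A^{[L]})\setminus A$. Successive visits of an orbit to $\Gamma$ are more than $L$ apart, so $\lambda(\Gamma)\le1/L$. A pair in $R_2\setminus A$ enters $A^{[L]}$ at some time $i<\ell$. At the last time before $i$ when it is outside $A$, it lies in $\Gamma$. Hence $\lambda(R_2\setminus A)\le\ell/L=1/q$.

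*The separation bound.* Consider an $(R,n)$-separated set. A point outside $\bigcup_{n\le i<\ell}T^{-i}K$ stays in $Y$ at times $0,\dots,n-1$. So the set contains at most one such point.

Now fix $n\le i<\ell$. Give each $x\in T^{-i}K$ the word $w$ for which $T^ix\in K_w$. Two such points with the same word are related by $R_2^{[n]}$. Two whose words have colour $\lfloor i/n\rfloor$ are related by $R_1^{[n]}$. Thus the set has fewer than $k$ points in $T^{-i}K$. Altogether,
$$\operatorname{sep}(R,n)\le1+\ell k\le c_Aq^4n^2.\qquad∎$$

**Lemma 8.** Let $C$ be a closed relation contained in an entourage $W$, and let $u(W)<b<\rho(C)$. There are a $b$-tight entourage $O$ with $C\subset O\subset W$ and a constant $c$ such that
$$\operatorname{sep}(O,n)\le c\,n^{5/2}N(W,n)\quad\text{for all }n.$$

*Proof.* By Lemma 2(b), choose an entourage $A$ with $C\subset A\Subset W$ and $\rho(\overline A)>b$. Take $\theta$ and $b'$ from Lemma 2(a), applied to $\overline A$. For $j\ge1$ put $q_j=\lceil12j^2/\theta\rceil$, so that $\sum_j6/q_j<\theta$.

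Let $R^{(j)}$ be given by Lemma 7 for $A$, $n=2^j$ and $q=q_j$. By Lemma 1(a) and (1), there are entourages $A_j\Subset R^{(j)}\cap W$ with
$$\operatorname{sep}(A_j,n)\le c_Aq_j^4\,4^jN(W,n)\qquad(n\le2^j).\tag{4}$$

The set $F=\overline A\cup\bigcup_j\overline{A_j}$ is almost closed, because $\sum_j6/q_j$ converges. Any $\lambda\in\mathcal M$ carried by $F$ has $\lambda(\overline A)\ge1-\theta$. Hence $\rho(F)\ge b'>b$.

Put $O_0=A$. Repeated use of Lemma 5 gives entourages $O_k$ with
$$\overline{O_{k-1}}\cup\overline{A_k}\subset O_k\Subset W,\qquad u(O_k)<b+1/k,\qquad\rho(\overline{O_k}\cup F)>b.$$
The hypothesis of that lemma holds at each step because $\overline{A_k}\subset F$.

The union $O=\bigcup O_k$ is $b$-tight and contains every $A_j$. Use (4) with the least $j\ge1$ such that $2^j\ge n$. Then $4^j\le4n^2$, and $q_j$ is at most a constant times $\log^2(2n)$. This gives the bound. ∎

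**Lemma 9.** Let $C$ be a closed relation contained in an entourage $W$. Suppose that
$$u(W)\le a\le\rho(\overline W),\qquad a<b<\rho(C).$$
For each row of the table there is a $b$-tight entourage $E$, with $C\subset E\subset W$, that has the stated pairs (lower rate, upper rate).

| Type | spanning | separation |
|---|---|---|
| I | $(a,b)$ | $(a,b)$ |
| II | $(a,a)$ | $(a,b)$ |
| III | $(a,b)$ | $(b,b)$ |

In type I, moreover, $\operatorname{sep}(E,n)\le n^4N(W,n)$ for infinitely many $n$.

*Proof.* By (3), all the rates of a $b$-tight entourage contained in $W$ lie in $[a,b]$.

For any entourage $O$, fix for each $n$ the centres of a minimal cover by $(O,n)$-balls. Let $X(O)$ be the set of points whose forward orbits avoid the periodic points and also avoid the forward orbits of all these centres. This is a forward-invariant Borel set of full measure. For an entourage $E\subset O$,
$$O\setminus E\subset X(O)^2\quad\Longrightarrow\quad\operatorname{span}(E,n)=\operatorname{span}(O,n)\text{ for all }n,\tag{5}$$
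since the balls about the chosen centres are unchanged.

*Types I and II.* Take $O$ from Lemma 8. Put $O_0=O$, and choose an entourage $A_0$ with $C\subset A_0\Subset O$. We construct decreasing entourages $O_k$ and increasing entourages $A_k\Subset O_k$.

At step $k$, choose an entourage $A'$ with $A_{k-1}\Subset A'\Subset O_{k-1}$. Tightness of $O$ gives $\rho(\overline{A'})>b$. By Lemma 2(d), there are $m_k\ge k$ and a finite set $\Phi\subset X(O)$ that cannot be covered by $e^{bm_k}$ or fewer $(A',m_k)$-balls. Put $Z_k=\bigcup_{t<m_k}T^t\Phi$. Define $O_k=O_{k-1}\setminus\Pi_k$, where
$$\Pi_k=Z_k^*\setminus A'\quad\text{in type I},\qquad\Pi_k=(Z_k\times Z_k)\setminus A'\quad\text{in type II}.$$
The set $\Pi_k$ is closed and symmetric, so $O_k$ is an entourage containing $A'$.

In type I, a point of $\Phi$ lying in an $(O_k,m_k)$-ball lies in the $(A',m_k)$-ball with the same centre. In type II, a maximal $(A',m_k)$-separated subset of $\Phi$ is $(O_k,m_k)$-separated. Hence
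$$\operatorname{span}(O_k,m_k)>e^{bm_k}\ \text{ in type I},\qquad\operatorname{sep}(O_k,m_k)>e^{bm_k}\ \text{ in type II}.\tag{6}$$

Apply Lemma 1(b) to $O_k\subset O$, with $Z=Z_1\cup\dots\cup Z_k$. It gives $u(O_k)\le b$. Together with Lemma 8, it also gives some $n_k\ge k$ with
$$\operatorname{sep}(O_k,n_k)\le n_k^4N(W,n_k).\tag{7}$$
By Lemma 1(a), choose $A_k$ with $A_{k-1}\Subset A_k\Subset O_k$ and $u(A_k)<b+1/k$, having the same spanning and separation numbers as $O_k$ up to time $n_k$.

Let $E=\bigcup A_k$. Then $A_k\subset E\subset O_k$ for every $k$. So $E$ is $b$-tight and inherits (6) and (7). This proves type I and the separation statement of type II.

In type II, (5) gives
$$\operatorname{span}(E,n)\le\operatorname{span}(A_k,n)=\operatorname{span}(O_k,n)=\operatorname{span}(O,n)\qquad(n\le n_k).$$
Since $n_k\to\infty$, Lemma 8 shows that the spanning rate is $a$.

*Type III.* Let $O'$ be an entourage of type I. Exhaust it by entourages $A_1\Subset A_2\Subset\cdots$ with $C\subset A_1$. By Lemma 2(d), there are $m_1<m_2<\cdots$ such that, for each $m\in[m_k,m_{k+1})$, there is an $(A_k,m)$-separated set $\Phi_m\subset X(O')$ with more than $e^{bm}$ points. Put
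$$Z_k=\bigcup_{m_k\le m<m_{k+1}}\ \bigcup_{t<m}T^t\Phi_m,\qquad E=O'\setminus\bigcup_k\big((Z_k\times Z_k)\setminus A_k\big).$$

The set $E\cap A_k$ is obtained from $A_k$ by deleting a finite symmetric set of off-diagonal pairs of nonperiodic points. So it is an entourage, and $u(E\cap A_k)=u(A_k)$ by Lemma 1(b). Thus $E$ is an entourage containing $C$, and Lemma 1(a) gives
$$u(E)\le\inf_ku(A_k)=u(O')\le b.$$
As $E\subset O'$, it is $b$-tight.

Each $\Phi_m$ is $(E,m)$-separated, so the separation rate of $E$ is $b$. By (5), its spanning numbers equal those of $O'$. ∎

## 6. Assembling a metric

### Filling an interval of scales

A *band* on an interval $(\alpha,\beta]$ or $(\alpha,\infty)$ is a family of entourages $E_\varepsilon$, indexed by that interval, such that
$$E_\varepsilon\Subset E_{\varepsilon'}\quad(\varepsilon<\varepsilon'),\qquad E_\varepsilon=\bigcup_{\alpha<s<\varepsilon}E_s.$$

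Fix countable sets $S_{\rm sep},S_{\rm span}$ with union $S$. An entourage is *correct at $\varepsilon$* if:

- its separation limit fails exactly when $\varepsilon\in S_{\rm sep}$;
- its spanning limit fails exactly when $\varepsilon\in S_{\rm span}$;
- it is regular when $\varepsilon\notin S$.

A band is *correct* if each $E_\varepsilon$ is correct at $\varepsilon$.

**Proposition 10.** Let $C$ be a closed relation and let $0<\alpha<\beta$.

(a) If $E\supset C$ is $b$-tight, there is a band on $(\alpha,\beta]$ such that $E_\beta=E$, all members contain $C$, and $E_\varepsilon$ is correct at $\varepsilon$ for every $\varepsilon<\beta$.

(b) If $V\supset C$ is an entourage with $u(V)<\rho(C)$, there is a correct band on $(\alpha,\beta]$ with $C\subset E_\varepsilon\subset V$ for all $\varepsilon$.

*Proof.* (a) Enumerate $S\cap(\alpha,\beta)$ as $s_1,s_2,\dots$, and put
$$f(\varepsilon)=b+\kappa\Big(\beta-\varepsilon+\sum_{s_i\ge\varepsilon}2^{-i}\Big).$$
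Since $\rho(C)>b$, we can choose $\kappa>0$ so that $f<\rho(C)$ on $(\alpha,\beta]$. The function $f$ is strictly decreasing and left-continuous. For $s<\beta$, its right limit $f(s+)$ is less than $f(s)$ exactly when $s\in S$.

We define entourages $O_s\supset C$ for $s$ in a growing finite set, starting with $O_\beta=E$. We maintain the following conditions:

- $O_s$ is $f(s)$-tight;
- $O_s\Subset O_t$ for $s<t$;
- if $s<\beta$, then $\rho(\overline{O_s})\ge f(s+)$ and $O_s$ is correct at $s$.

*Inserting a new index $s$.* Let $t$ be the next larger existing index. Let $C^-$ be the closure of the entourage at the next smaller existing index, or $C$ if there is none. Then $C^-\subset O_t$ and $\rho(C^-)>f(s)$.

Let $K$ be any closed relation with $C^-\subset K\subset O_t$ and $\rho(K)>f(s)$, for instance $K=C^-$. We have
$$u(O_t)\le f(t)<f(s+)\le f(s)<\rho(K).$$
Lemma 6 gives an $f(s+)$-tight entourage $W$ with $K\subset W\Subset O_t$ and $\rho(\overline W)\ge f(s+)$. If $s\notin S$, put $O_s=W$. If $s\in S$, obtain $O_s$ from Lemma 9, applied to $K\subset W$ with rates $f(s+)<f(s)$ and the appropriate type. All the conditions are preserved, and $K\subset O_s$.

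*The order of insertions.* Enumerate a countable dense subset of $(\alpha,\beta)$ containing all the $s_i$. Whenever an $O_t$ is defined, fix increasing closed relations $K_i(t)$ with union $O_t$.

At stage $i$, first insert the $i$th point of the dense set, unless it is already present. Then, for each of the finitely many indices $t$ now present, insert one new index just below $t$, as follows. Let $C^-$ be as above for the gap below $t$, and put $K=C^-\cup K_i(t)$. Tightness gives $\rho(K)>f(t)$. By left-continuity, there is an $s$ in that gap with $f(s)<\rho(K)$. Insert $s$ using this $K$.

Let $\Lambda$ be the final index set, and put
$$E_\varepsilon=\bigcup_{s\in\Lambda,\ s<\varepsilon}O_s.$$
Since $\Lambda$ is dense, this is a band. The additional insertions ensure that $E_t=O_t$ for every $t\in\Lambda$. This takes care of $\beta$ and of the scales in $S$.

At any other $\varepsilon$ the function $f$ is continuous. Hence
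$$u(E_\varepsilon)\le\inf_{s\in\Lambda,\,s<\varepsilon}f(s)=f(\varepsilon)=\sup_{s\in\Lambda,\,\varepsilon<s<\beta}f(s+)\le\rho(\overline{E_\varepsilon}).$$
By (3), $E_\varepsilon$ is regular.

(b) Choose $u(V)<a<b<\rho(C)$ and take $W$ from Lemma 6. If $\beta\notin S$, apply (a) to the $a$-tight entourage $W$. Otherwise apply it to an entourage of the appropriate type from Lemma 9. ∎

### The triangle inequality

From now on $S\subset(0,1]$. Different intervals of scales may use different measures $\mu$.

Let $0<\alpha\le1$, and consider a band on $(\alpha,\infty)$ with $E_\varepsilon=X^2$ for $\varepsilon>1$. Define
$$\varphi_\alpha(x,y)=\inf\{\varepsilon>\alpha:(x,y)\in E_\varepsilon\}\in[\alpha,1].$$
This function is symmetric. It is continuous, because
$$\{\varphi_\alpha<\varepsilon\}=E_\varepsilon\quad(\varepsilon>\alpha),\qquad\{\varphi_\alpha\le\varepsilon\}=\bigcap_{s>\varepsilon}\overline{E_s}\quad(\varepsilon\ge\alpha).$$
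Call the band *admissible* if it is correct, $\varphi_\alpha$ satisfies the triangle inequality, and $\varphi_\alpha=\alpha$ on a neighbourhood of $\Delta$.

**Lemma 11.** Suppose that an admissible band on $(\alpha,\infty)$ is given. Assume that the entropy is not attained, or that $S\cap(0,\alpha]=\emptyset$. Then there is a compatible metric $D$ such that $\{D<\varepsilon\}$ is correct at every $\varepsilon>0$ and equals $E_\varepsilon$ for $\varepsilon>\alpha$.

*Proof.* We first extend the band to $(\alpha/2,\infty)$. By uniform continuity, choose an entourage $V\subset\{d<\alpha\}$ such that $V\circ V\subset\{\varphi_\alpha=\alpha\}$ and
$$|\varphi_\alpha(x,z)-\varphi_\alpha(y,z)|\le\alpha/2\qquad\text{for }(x,y)\in V,\ z\in X.$$

We need a correct band on $(\alpha/2,\alpha]$ whose members lie in $V$ and contain a common neighbourhood of $\Delta$.

- If the entropy is not attained, then $u(V)<h$. Choose an ergodic $\mu$ with $h_\mu>u(V)$. Lemma 2(b), applied to $\Delta$, gives an entourage $A\Subset V$ with $\rho(\overline A)>u(V)$. Apply Proposition 10(b) with $C=\overline A$.
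- If the entropy is attained, then $S$ misses the interval. Take $E_\varepsilon=\{d<c\varepsilon\}$ with $c>0$ small. These entourages are regular by Lemma 1(c).

Since $\overline V\subset\{\varphi_\alpha=\alpha\}$, the old and new members together form a band. Its function $\varphi=\varphi_{\alpha/2}$ satisfies $\alpha/2\le\varphi\le\varphi_\alpha$, and $\varphi=\varphi_\alpha$ outside $V$.

We check that $\varphi(x,z)\le\varphi(x,y)+\varphi(y,z)$. If neither $(x,y)$ nor $(y,z)$ lies in $V$, this follows from the inequality for $\varphi_\alpha$. If both lie in $V$, the left side is at most $\alpha$ and the right side is at least $\alpha$. If only $(x,y)$ lies in $V$, then
$$\varphi(x,z)\le\varphi_\alpha(y,z)+\alpha/2\le\varphi(y,z)+\varphi(x,y).$$
The remaining case is symmetric. So the extended band is admissible.

Repeat this step indefinitely, and let $D$ be the decreasing limit of the functions $\varphi_{\alpha/2^k}$. Then $D$ is a pseudometric, and $\{D<\varepsilon\}=E_\varepsilon$ for all $\varepsilon>0$. Its balls are open, and $\{D<\alpha2^{-k}\}\subset\{d<\alpha2^{-k}\}$ for all $k$. Hence $D$ is a compatible metric. ∎

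### Proof of Theorem A

Take $S_{\rm sep}=S_{\rm span}=\{1\}$ and an ergodic $\mu$ with $h_\mu>b$. By Lemma 2(b), there is an entourage $A$ with $\rho(\overline A)>b$.

Apply Lemma 9, type I, with $C=\overline A$, $W=X^2$ and $a=0$. Since $N(X^2,n)=1$, the resulting $b$-tight entourage $E$ has both upper rates equal to $b$, and $\operatorname{sep}(E,n)\le n^4$ infinitely often.

Proposition 10(a) gives a band on $(1/2,1]$ with $E_1=E$ whose members contain $A$. Extend it by $X^2$ above 1. It is admissible, since a function with values in $[1/2,1]$ satisfies the triangle inequality. Lemma 11 finishes the proof. ∎

### Proof of Theorem B

*Necessity.* If $h=0$, all rates are zero. If the entropy is attained, Lemma 1(c) shows that both limits exist at all sufficiently small scales, for any compatible metric. So one of the three conditions must hold.

*Sufficiency.* In cases 1 and 3, apply Lemma 11 to the constant band $X^2$ on $(1,\infty)$.

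In case 2, fix an ergodic $\mu$ and a number $\gamma$ with $0<\gamma<h_\mu$. Choose an integer $r\ge1$ so large that $\delta=1/(r+4)$ satisfies $4\delta<\inf S$. Lemma 4, with $V=X^2$, gives continuous pseudometrics $p_1,\dots,p_r\le1$ such that
$$u(\{p_j<\delta/2\})<2\gamma4^{-j},\qquad\rho(\{p_j<1\})>\gamma4^{-j}.$$
Put
$$p=\max_{1\le j\le r}j\delta p_j,\qquad V_i=\{p<(i+\tfrac12)\delta\}\quad(0\le i\le r).$$
Then $V_0\Subset\dots\Subset V_r=X^2$. For $1\le i\le r$,
$$V_i\supset\bigcap_{j>i}\{p_j<\delta/2\},\qquad\overline{V_{i-1}}\subset\{p_i<1\}.$$
By (1),
$$u(V_i)\le\sum_{j>i}2\gamma4^{-j}<\gamma4^{-i}<\rho(\overline{V_{i-1}}).$$

Proposition 10(b) therefore gives a correct band on $((i+3)\delta,(i+4)\delta]$ lying between $\overline{V_{i-1}}$ and $V_i$. Concatenate these bands, and extend by $X^2$ above 1.

The resulting function $\varphi_{4\delta}$ equals $4\delta$ on $V_0$. On $V_i\setminus V_{i-1}$ it lies in $[(i+3)\delta,(i+4)\delta]$. Hence
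$$p+\tfrac52\delta\le\varphi_{4\delta}\le p+\tfrac92\delta.$$
Since $p$ satisfies the triangle inequality, so does $\varphi_{4\delta}$. The band is admissible, and Lemma 11 applies. ∎

### Proof of Corollary C

Parts (a) and (b) follow at once from Theorem B.

For (c), take for each prime $p$ a two-sided Toeplitz sequence of positive entropy whose periods are powers of $p$; see [D2] for this standard construction. Inserting $p^m-1$ copies of a new symbol between consecutive symbols divides the entropy by $p^m$. We thus obtain Toeplitz subshifts $Y_p$, still with periods powers of $p$, such that $0<h(Y_p)\le2^{-p}$.

Every point of $Y_p$ visits every nonempty cylinder along an arithmetic progression whose difference is a power of $p$. By the Chinese remainder theorem, $\prod_pY_p$ is minimal. Its entropy is $\sum_ph(Y_p)<\infty$.

This entropy is not attained, because every finite open cover is refined by one depending on finitely many factors. Case 3 of Theorem B applies. ∎

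## 7. Proof of Theorem D

(a) We use specification in the following form. For each $\delta>0$ there is $g$ such that, for all $n,k$ and all $x_0,\dots,x_{k-1}$, some $x$ satisfies $D_n(T^{i(n+g)}x,x_i)<\delta$ for every $i<k$. For $\delta<\varepsilon/2$ this gives
$$\operatorname{sep}_D(\varepsilon-2\delta,k(n+g))\ge\operatorname{sep}_D(\varepsilon,n)^k.$$

Separation numbers are nondecreasing in time. So the lower rate at any $\varepsilon'<\varepsilon$ is at least the upper rate at $\varepsilon$. The open intervals between the lower and upper rates at distinct scales are therefore disjoint, and only countably many are nonempty.

(b) Given a graph, call two words of equal length over its vertex set *distinguishable* if in some position their letters are distinct and nonadjacent. If the graph has Shannon capacity at most $r$, then any set of pairwise distinguishable words of length $n$ has at most $r^n$ elements.

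Alon [A] proved that for every large $r$ there is a graph $G$ such that $G$ and its complement both have Shannon capacity at most $r$, while their disjoint union has capacity at least $r^{(1+o(1))\log r/(8\log\log r)}$. Capacity is at most the number of vertices. We can therefore fix such a graph whose vertex set $\mathsf V$ has size $M>r^3$.

Use the alphabet $\{0\}\cup\{v',v'':v\in\mathsf V\}$, with the following metric $d_0$ on distinct letters:

- $d_0(v',w')=2$ if $v,w$ are nonadjacent;
- $d_0(v'',w'')=2$ if $v,w$ are adjacent;
- all other distances equal 1.

For distinct one-sided sequences put $D(x,y)=2^{-j}d_0(x_j,y_j)$, where $j\ge0$ is the first position of disagreement. This is a compatible metric of the form considered in [JX1, Question 2]. For $1<\varepsilon\le2$, we have $D(x,y)\ge\varepsilon$ exactly when $d_0(x_0,y_0)=2$.

Choose positive integers $g_k>\sum_{j<k}3g_jM^{g_j}$. Let $X$ be the closure of the set of all shifts of the sequences
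$$w'\,0^{g_k}\,w''\,0^\infty,\qquad k\ge1,\ w\in\mathsf V^{g_k}.$$
For fixed $k$, any two of these sequences have letters at distance 2 in some position before $3g_k$. Hence $\operatorname{sep}_D(\varepsilon,3g_k)\ge M^{g_k}$.

Now let $n=g_k$. The levels $j<k$, together with the zero word, contribute at most $n$ words of length $n$. In any other word of length $n$, the nonzero letters occupy a single interval and come from a single copy of $\mathsf V$. There are at most $2n^2$ choices of interval and copy. Each contributes at most $r^n$ points to a separated set. So $\operatorname{sep}_D(\varepsilon,n)\le n+2n^2r^n$.

Thus, for every $\varepsilon\in(1,2]$,
$$\liminf_n\frac{\log\operatorname{sep}_D(\varepsilon,n)}n\le\log r<\frac{\log M}3\le\limsup_n\frac{\log\operatorname{sep}_D(\varepsilon,n)}n.\qquad∎$$
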